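# A short proof of Petkov's Weyl formula for the dissipative acoustic operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the wave equation outside a smooth obstacle, with boundary condition $\partial_\nu u=\gamma\,\partial_t u$ and $\gamma>1$. Petkov proved a Weyl formula with sharp remainder for the eigenvalues of its generator near the negative real axis. We give a proof based on Rellich's identity and the min–max principle. It shows more: outside a vertical strip, all eigenvalues are real and semisimple, and they equal $-\sqrt{\mu_j}+O(1)$, where the $\mu_j$ are the eigenvalues of an explicit weighted Laplacian on the boundary. Petkov's formula then follows from the classical Weyl law for that Laplacian.

## 1. Introduction

Let $K\subset\mathbb R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega=\mathbb R^d\setminus\overline K$. Let $\nu$ be the unit normal pointing into $\Omega$. Let $\gamma\in C^\infty(\Gamma)$ satisfy $\gamma_0:=\min\gamma>1$. The problem
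$$u_{tt}=\Delta u\ \text{ in }\Omega,\qquad \partial_\nu u=\gamma u_t\ \text{ on }\Gamma$$
has the generator $G(f_1,f_2)=(f_2,\Delta f_1)$ in $H^1(\Omega)\times L^2(\Omega)$. Its domain is the graph closure of the smooth pairs of bounded support that satisfy the boundary condition. By elliptic regularity,
$$D(G)=\{(f_1,f_2)\in H^2(\Omega)\times H^1(\Omega):\ \partial_\nu f_1=\gamma f_2\text{ on }\Gamma\}.$$

The spectrum of $G$ in $\operatorname{Re}\lambda<0$ consists of isolated eigenvalues of finite algebraic multiplicity ([LP], [P1]; see also the remark in §3). We always count eigenvalues with this multiplicity. For constants $C_0\ge1$ and $C_1>0$, put
$$\Lambda=\{\lambda\in\mathbb C:\ |\operatorname{Im}\lambda|\le C_1(1+|\operatorname{Re}\lambda|)^{-2},\ \operatorname{Re}\lambda\le -C_0\}.$$

**Theorem 1** (Petkov [P2]). *As $r\to\infty$, the number $N(r)$ of eigenvalues $\lambda\in\Lambda$ of $G$ with $|\lambda|\le r$ satisfies*
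$$N(r)=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\Big(\int_\Gamma(\gamma^2-1)^{(d-1)/2}\,dS\Big)r^{d-1}+O(r^{d-2}),$$
*where $\omega_{d-1}$ is the volume of the unit ball in $\mathbb R^{d-1}$.*

### Previous results

Improving on Majda [Maj], Petkov [P1] showed that for all $\varepsilon>0$ and all $M$, the eigenvalues lie in
$$\{|\operatorname{Re}\lambda|\le C_\varepsilon(1+|\operatorname{Im}\lambda|^{1/2+\varepsilon})\}\ \cup\ \{|\operatorname{Im}\lambda|\le C_M(1+|\operatorname{Re}\lambda|)^{-M}\}.$$
For strictly convex $K$, the first region can be replaced by a disc [P1]. For general $K$, it is noted in [P2] that results of Vodev allow it to be replaced by a vertical strip. The eigenvalues were known to be real for the ball in $\mathbb R^3$ with constant $\gamma>1$ [P1].

The only earlier proof of Theorem 1 that I know is the one in [P2]. It follows Sjöstrand and Vodev [SV], and uses:

- a semiclassical parametrix for the Dirichlet-to-Neumann map [V], extended holomorphically in the semiclassical parameter;
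- the sharp Gårding inequality;
- resolvent bounds on contours around clusters of eigenvalues;
- a comparison of two trace formulas;
- the sharp Weyl law for semiclassical pseudodifferential operators.

The later papers [P3], [P4] apply the same scheme to related problems.

### What is new

On $H^1(\Gamma)$ consider the forms
$$\ell[f]=\int_\Gamma\gamma^{-1}|\nabla_\Gamma f|^2\,dS,\qquad m[f]=\int_\Gamma(\gamma-\gamma^{-1})|f|^2\,dS .$$
The min–max values $0=\mu_1\le\mu_2\le\cdots$ of $\ell/m$ are the eigenvalues of
$$L=-\frac{\gamma}{\gamma^2-1}\operatorname{div}_\Gamma\big(\gamma^{-1}\nabla_\Gamma\,\cdot\,\big),$$
which is self-adjoint in $L^2(\Gamma,(\gamma-\gamma^{-1})dS)$.

**Theorem 2.** *There are constants $A,B>0$ and an index $j_0$ with the following property. All eigenvalues of $G$ in the half-plane $\operatorname{Re}\lambda\le-A$ are real and semisimple. They can be listed, with multiplicity, as $(-k_j)_{j\ge j_0}$, where*
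$$|k_j-\sqrt{\mu_j}|\le B\qquad\text{for all } j\ge j_0 .$$

To my knowledge, reality and semisimplicity for general obstacles are new, as is the elementary reduction to $L$. The proof of Theorem 2 occupies §§2–5. It uses only integration by parts, the trace theorem, $H^2$ regularity for the Dirichlet and Neumann problems, and the min–max principle. It needs no pseudodifferential operators, no trace formula, and no previously known eigenvalue-free region.

To deduce Theorem 1 we use the classical Weyl law on a closed manifold.

> **Weyl law** (Hörmander [H]). Let $P$ be a second-order elliptic differential operator with smooth coefficients on a closed $n$-manifold. Suppose $P$ is self-adjoint and nonnegative with respect to a smooth positive density, and has principal symbol $p$. Then the number of its eigenvalues that are at most $r^2$ equals $(2\pi)^{-n}\operatorname{vol}\{(x,\xi):p(x,\xi)\le1\}\,r^n+O(r^{n-1})$.

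**Proof of Theorem 1 from Theorem 2.** The principal symbol of $L$ is $|\xi|^2/(\gamma^2-1)$. Hence $N_L(r)=\#\{j:\sqrt{\mu_j}\le r\}$ satisfies
$$N_L(r)=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\Big(\int_\Gamma(\gamma^2-1)^{(d-1)/2}\,dS\Big)r^{d-1}+O(r^{d-2}).$$
The set $\Lambda\cap\{\operatorname{Re}\lambda\ge-A\}$ is a compact subset of the open left half-plane, so it contains finitely many eigenvalues. Also, $\Lambda$ contains all but finitely many of the $-k_j$. Therefore
$$N_L(r-B)-O(1)\le N(r)\le N_L(r+B)+O(1).$$
Since $(r\pm B)^{d-1}=r^{d-1}+O(r^{d-2})$, Theorem 1 follows. ∎

Some form of this classical input is unavoidable. For constant $\gamma$, Theorem 2 shows that Theorem 1 is equivalent to the Weyl law for $-\Delta_\Gamma$.

The appendix, which is not needed for either theorem, shows that for every convex obstacle the formula counts all eigenvalues outside a disc.

### Sources of the ideas

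The use of Rellich's identity [R] to compare a Dirichlet-to-Neumann map with a boundary Laplacian is due to Hörmander and to Provenzano and Stubbe [PS]. Girouard, Karpukhin, Levitin and Polterovich [GKLP] describe this history and make the comparison uniform in $k$ for the equation $\Delta u=k^2u$. Section 5 is a weighted version of that argument.

Lemma 4 is a stationary version, with sharp leading constant, of the duality argument of Lasiecka, Lions and Triggiani [LLT]. Its multiplier is of Morawetz–Ludwig type [ML]. Corollary 5 is the standard argument for eigenvalues of definite type of a self-adjoint pencil [Mar]. Crossings of monotone eigenvalue branches are also counted in [SV] and [P2], there for a parametrix.

### Notation

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. We write $\|f\|_\Gamma^2=\int_\Gamma|f|^2$ and $\|f\|_\gamma^2=\int_\Gamma\gamma|f|^2$. With our orientation of $\nu$, Green's formula reads
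$$(-\Delta u,v)=(\nabla u,\nabla v)+\int_\Gamma\partial_\nu u\,\bar v .$$
We put $z=-\lambda$. The eigenvectors of $G$ with eigenvalue $-z$ are the pairs $(u,-zu)$ with $0\ne u\in H^2(\Omega)$ and
$$\Delta u=z^2u\ \text{ in }\Omega,\qquad -\partial_\nu u=z\gamma u\ \text{ on }\Gamma. \tag{1}$$

## 2. Rellich's identity

**Lemma 3.** *Let $X$ be a smooth real vector field on $\overline\Omega$ with bounded support, such that $X=h\nu$ on $\Gamma$. Write $Xv=X\cdot\nabla v$. There is a constant $c=c(X)>0$ such that for all $v\in H^2(\Omega)$ and $s\in\mathbb R$,*
$$\Big|\int_\Gamma h\big(|\partial_\nu v|^2-|\nabla_\Gamma v|^2-s|v|^2\big)-2\operatorname{Re}\big((s-\Delta)v,Xv\big)\Big|\le c\big(\|\nabla v\|^2+|s|\,\|v\|^2\big).$$

*Proof.* Let $Y=2\operatorname{Re}(\overline{Xv}\,\nabla v)-(|\nabla v|^2+s|v|^2)X$. Then
$$\operatorname{div}Y=2\operatorname{Re}\big(\overline{Xv}\,(\Delta-s)v\big)+2\operatorname{Re}\sum_{i,j}\partial_iX_j\,\partial_iv\,\partial_j\bar v-(|\nabla v|^2+s|v|^2)\operatorname{div}X. \tag{2}$$
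On $\Gamma$ we have $Y\cdot\nu=h(|\partial_\nu v|^2-|\nabla_\Gamma v|^2-s|v|^2)$. The claim follows from $\int_\Omega\operatorname{div}Y=-\int_\Gamma Y\cdot\nu$, since the derivatives of $X$ are bounded. ∎

We use two vector fields. The first has $h=1$ and satisfies $|X|\le1$. The second has $h=1/\gamma$. Both are obtained by extending $h\nu$ along the normals and cutting off. Fix a constant $c$ that works for both. Since $\gamma_0>1$, we can then fix $A\ge c$ so large that
$$\theta:=\frac{1+2c/A}{\gamma_0}<1 .$$

## 3. The eigenvalues are real and semisimple

On a half-line, $u(t)=e^{-zt}$ satisfies $2\operatorname{Re}z\int_0^\infty|u|^2=|u(0)|^2$. The key lemma says that the corresponding inequality almost holds in $\Omega$.

**Lemma 4.** *Let $a=\operatorname{Re}z\ge A$, and let $u\in H^1(\Omega)$ solve $\Delta u=z^2u$. Then*
$$2a\|u\|^2\le\Big(1+\frac{2c}{a}\Big)\|u\|_\Gamma^2\le\theta\,\|u\|_\gamma^2 .$$

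*Proof.* Put $F=\bar u$. Since $-z^2\notin[0,\infty)$, there is $v\in H^2(\Omega)\cap H^1_0(\Omega)$ with $(z^2-\Delta)v=F$. Green's formula and the equation for $u$ give
$$\|u\|^2=\int_\Omega u\,(z^2-\Delta)v=\int_\Gamma u\,\partial_\nu v\le\|u\|_\Gamma\,\|\partial_\nu v\|_\Gamma . \tag{3}$$

It remains to estimate $\partial_\nu v$. Let $E=\|\nabla v\|^2+\|zv\|^2$. From $(F,v)=\|\nabla v\|^2+z^2\|v\|^2$ we get
$$\operatorname{Re}(F,zv)=aE,\qquad\text{and hence}\qquad E\le\|F\|^2/a^2 . \tag{4}$$
Since $z^2=2az-|z|^2$, we have $(-|z|^2-\Delta)v=F-2azv$. Lemma 3 with $h=1$ and $s=-|z|^2$ therefore gives
$$\|\partial_\nu v\|_\Gamma^2\le2\operatorname{Re}(F-2azv,Xv)+cE .$$
Using (4) and $E\ge\|Xv\|^2+\|zv\|^2$, we complete the square:
$$\begin{aligned}
2\operatorname{Re}(F-2azv,Xv)&=2\operatorname{Re}(F,Xv+zv)-2a\big(E+2\operatorname{Re}(zv,Xv)\big)\\
&\le2\|F\|\,\|Xv+zv\|-2a\|Xv+zv\|^2\ \le\ \frac{\|F\|^2}{2a}.
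\end{aligned}\tag{5}$$
Thus $\|\partial_\nu v\|_\Gamma^2\le\big(\frac1{2a}+\frac c{a^2}\big)\|u\|^2$. Inserting this in (3) gives the first inequality. The second follows from the definition of $\theta$. ∎

**Corollary 5.** *Every eigenvalue $-z$ of $G$ with $\operatorname{Re}z\ge A$ is real and semisimple.*

*Proof.* Let $u\neq0$ solve (1). By Lemma 4,
$$2\operatorname{Re}z\,\|u\|^2<\|u\|_\gamma^2 . \tag{6}$$
Green's formula gives $\|\nabla u\|^2+z^2\|u\|^2-z\|u\|_\gamma^2=0$. The imaginary part of this identity is
$$\operatorname{Im}z\,\big(2\operatorname{Re}z\,\|u\|^2-\|u\|_\gamma^2\big)=0 .$$
So $z$ is real, by (6).

If $-z$ were not semisimple, there would be a solution $u\neq0$ of (1) and a pair $(w,w')\in D(G)$ with $(G+z)(w,w')=(u,-zu)$. Then $w'=u-zw$, so
$$(z^2-\Delta)w=2zu\ \text{ in }\Omega,\qquad \partial_\nu w+z\gamma w=\gamma u\ \text{ on }\Gamma .$$
Green's formula now gives
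$$2z\|u\|^2=\big((z^2-\Delta)w,u\big)=\int_\Gamma(\partial_\nu w\,\bar u-w\,\partial_\nu\bar u)=\|u\|_\gamma^2,$$
which contradicts (6). ∎

*Remark.* The discreteness of the spectrum, quoted in §1, also follows from this. For $\operatorname{Re}z>0$, define $Q(z):H^1(\Omega)\to H^1(\Omega)^*$ by
$$\langle Q(z)u,\varphi\rangle=(\nabla u,\nabla\varphi)+z^2(u,\varphi)-z\int_\Gamma\gamma u\bar\varphi .$$
The first two terms define an isomorphism, because their sum is coercive after multiplication by $\bar z$. The last term is compact. By the proof above, $Q(z)$ is injective for nonreal $z$ with $\operatorname{Re}z\ge A$. By the analytic Fredholm theorem, $Q(z)^{-1}$ is meromorphic with principal parts of finite rank. The same holds for $(G+z)^{-1}$, because $(G+z)f=g$ is equivalent to
$$f_2=g_1-zf_1,\qquad \langle Q(z)f_1,\varphi\rangle=(zg_1-g_2,\varphi)-\int_\Gamma\gamma g_1\bar\varphi\quad\text{for all }\varphi\in H^1(\Omega).$$

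## 4. The eigenvalues are fixed points of contractions

For $k>0$ and $f\in H^{1/2}(\Gamma)$, let
$$t_k[f]=\min\big\{\|\nabla u\|^2+k^2\|u\|^2:\ u\in H^1(\Omega),\ u|_\Gamma=f\big\}.$$
The minimizer $u_k$ is the solution of $\Delta u=k^2u$ with trace $f$. By the trace theorem, $t_k^{1/2}$ is equivalent to the $H^{1/2}(\Gamma)$ norm. So $t_k$ is the form of a positive self-adjoint operator $T_k$ in $L^2(\Gamma,\gamma\,dS)$ with compact resolvent. Denote its eigenvalues by $\sigma_1(k)\le\sigma_2(k)\le\cdots\to\infty$.

If $f\in H^{3/2}(\Gamma)$, then $u_k\in H^2(\Omega)$, and Green's formula gives
$$T_kf=-\gamma^{-1}\partial_\nu u_k .$$
Every eigenfunction $f$ of $T_k$ lies in $H^{3/2}(\Gamma)$. Indeed, its extension $u_k$ is a weak solution of a Neumann problem with data in $H^{1/2}(\Gamma)$, and so belongs to $H^2(\Omega)$. Comparing with (1), we obtain
$$\dim\ker(G+k)=\#\{j:\ \sigma_j(k)=k\}. \tag{7}$$

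**Lemma 6.** *For $A\le k\le k'$ and every $j$,*
$$0\le\sigma_j(k')-\sigma_j(k)\le\theta\,(k'-k).$$

*Proof.* Use $u_k$ as a competitor in the definition of $t_{k'}[f]$, and apply Lemma 4:
$$t_k[f]\le t_{k'}[f]\le t_k[f]+(k'^2-k^2)\|u_k\|^2\le t_k[f]+\theta\,\frac{k'^2-k^2}{2k}\,\|f\|_\gamma^2 .$$
By the min–max principle,
$$0\le\sigma_j(k')-\sigma_j(k)\le\theta\,(k'-k)\Big(1+\frac{k'-k}{2A}\Big).$$
Apply this on each of $n$ equal subintervals of $[k,k']$, add the results, and let $n\to\infty$. ∎

Since $\theta<1$, the function $k\mapsto k-\sigma_j(k)$ is continuous and strictly increasing on $[A,\infty)$, and it tends to $+\infty$. Let $j_0$ be the least index with $\sigma_{j_0}(A)\ge A$. For $j<j_0$, the equation $\sigma_j(k)=k$ has no solution in $[A,\infty)$. For $j\ge j_0$ it has exactly one, which we call $k_j$.

By (7) and Corollary 5, the eigenvalues of $G$ in $\operatorname{Re}\lambda\le-A$, repeated according to algebraic multiplicity, are exactly the numbers $-k_j$, $j\ge j_0$.

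## 5. Comparison with $L$

It remains to prove that $|k_j-\sqrt{\mu_j}|\le B$. Set $B=c/(1-\gamma_0^{-2})$, so that $c\|f\|_\gamma^2\le B\,m[f]$.

Fix $j\ge j_0$. Write $k=k_j$ and $\sigma_i=\sigma_i(k)$, so that $\sigma_j=k$. Let $(\varphi_i)$ be a corresponding orthonormal basis of eigenfunctions of $T_k$ in $L^2(\Gamma,\gamma\,dS)$.

For $f\in H^{3/2}(\Gamma)$, apply Lemma 3 to $v=u_k$, with $h=1/\gamma$ and $s=k^2$. This gives
$$\Big|\,\|T_kf\|_\gamma^2-\ell[f]-k^2\int_\Gamma\gamma^{-1}|f|^2\,\Big|\le c\,t_k[f].$$
Now $\int_\Gamma\gamma^{-1}|f|^2=\|f\|_\gamma^2-m[f]$. Writing $f=\sum_i f_i\varphi_i$, we get
$$\sum_i(\sigma_i^2-c\sigma_i-k^2)|f_i|^2\ \le\ \ell[f]-k^2m[f]\ \le\ \sum_i(\sigma_i^2+c\sigma_i-k^2)|f_i|^2 . \tag{8}$$

*Upper bound for $\mu_j$.* Let $f\in\operatorname{span}(\varphi_1,\dots,\varphi_j)$. Only terms with $\sigma_i\le k$ occur in (8), so its right side is at most $ck\|f\|_\gamma^2\le Bk\,m[f]$. By the min–max principle, $\mu_j\le k^2+Bk$.

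*Lower bound for $\mu_j$.* The span of the first $j$ eigenfunctions of $L$ contains a function $f\ne0$ with $f_1=\dots=f_{j-1}=0$. This $f$ is smooth, and only terms with $\sigma_i\ge k$ occur in (8). Since $k\ge A\ge c$, the function $\sigma\mapsto\sigma^2-c\sigma$ is increasing on $[k,\infty)$. Hence
$$(\mu_j-k^2)\,m[f]\ \ge\ \ell[f]-k^2m[f]\ \ge\ -ck\|f\|_\gamma^2\ \ge\ -Bk\,m[f].$$

Together, the two bounds give $|\mu_j-k_j^2|\le Bk_j$. Therefore
$$|k_j-\sqrt{\mu_j}|=\frac{|k_j^2-\mu_j|}{k_j+\sqrt{\mu_j}}\le B .$$
This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## Appendix. Convex obstacles

Petkov observes that for strictly convex $K$, the location theorem of [P1] makes Theorem 1 a count of all eigenvalues outside a disc. The proof of Lemma 4 gives this directly, and without strictness.

**Proposition 7.** *If $K$ is convex, there is $R>0$ such that every eigenvalue of $G$ with $\operatorname{Re}\lambda<0$ and $|\lambda|\ge R$ is real.*

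*Proof.* Place the origin in $K$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $W=\langle x\rangle^{-3}$, and fix $\tau\in(0,1)$ with $\tau^2\gamma_0>1$.

We first construct a convex weight. Let $p=\tau\operatorname{dist}(\cdot,K)$ and $q=\langle x\rangle-M$, where $M$ is so large that $q<-1$ on $\Gamma$. Both functions are convex, and smooth on $\overline\Omega$. Take a smooth convex function $\chi$ with $\chi(t)=|t|$ for $|t|\ge1$, and set
$$\rho=\tau\,\frac{p+q+\chi(p-q)}2+(1-\tau)\langle x\rangle .$$
The fraction is a smoothed maximum of $p$ and $q$. It has nonnegative Hessian, equals $p$ near $\Gamma$, and equals $q$ near infinity. Since also $x\cdot\nu\ge0$ on $\Gamma$, we have
$$|\nabla\rho|\le1,\qquad \rho''\ge(1-\tau)W\,I,\qquad |\Delta^2\rho|\le CW,\qquad \partial_\nu\rho\ge\tau^2 .$$

Let $u\ne0$ solve (1) with $a=\operatorname{Re}z>0$. Define $F$ and $v$ as in Lemma 4. Then (3) and (4) still hold, and (4) gives $\|v\|\le\|F\|/(a|z|)$. Below, $C$ denotes constants independent of $z$ and $u$.

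Put $Dv=\nabla\rho\cdot\nabla v+\frac12(\Delta\rho)v$. Since $v|_\Gamma=0$, integration by parts gives
$$\operatorname{Re}(v,Dv)=0,\qquad \|Dv\|^2\le\|\nabla v\|^2+C\|v\|^2 .$$
The computation (5), with $D$ in place of $X$, therefore yields
$$2\operatorname{Re}(-\Delta v,Dv)=2\operatorname{Re}(F-2azv,Dv)\le\frac{\|F\|^2}{2a}+Ca\|v\|^2 .$$
On the other hand, (2) with $X=\nabla\rho$ and $s=0$, together with Green's formula, gives
$$2\operatorname{Re}(-\Delta v,Dv)=\int_\Gamma\partial_\nu\rho\,|\partial_\nu v|^2+\int_\Omega\Big(2\rho''(\nabla v,\nabla\bar v)-\tfrac12(\Delta^2\rho)|v|^2\Big).$$
Consequently
$$\tau^2\|\partial_\nu v\|_\Gamma^2+2(1-\tau)\int_\Omega W|\nabla v|^2\le\frac{1+C|z|^{-2}}{2a}\|F\|^2+C\int_\Omega W|v|^2 . \tag{9}$$

To absorb the last term, pair the equation $(z^2-\Delta)v=F$ with $Wv$, and use $|\nabla W|\le3W$. For $|z|\ge2$ this gives
$$|z|^2\int_\Omega W|v|^2\le C\int_\Omega W|\nabla v|^2+C\|F\|\,\|v\| .$$
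So for large $|z|$, (9) implies $2a\tau^2\|\partial_\nu v\|_\Gamma^2\le(1+C|z|^{-2})\|F\|^2$. By (3),
$$2a\|u\|^2\le\frac{1+C|z|^{-2}}{\tau^2\gamma_0}\,\|u\|_\gamma^2 .$$
Hence (6) holds for large $|z|$, and $z$ is real by the proof of Corollary 5. ∎
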